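\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Stein factors for variance-gamma approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stein's method for variance-gamma (VG) approximation relies on uniform bounds for the solution $f$ of a second order Stein equation with test function $h$. For asymmetric VG distributions, the known bounds that are suited to the Wasserstein and Kolmogorov metrics grow exponentially in the shape parameter $r$. We prove that, throughout the VG family,
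\[\|f\|\leq\|h'\|,\qquad \|f'\|\leq\frac{\sup h-\inf h}{\sigma^2r},\qquad \|f''\|\leq\frac{2\|h'\|}{\sigma^2(r+1)},\]
and that these constants are best possible for every value of the parameters. In particular, they do not depend on the skewness. For the other eight Stein factors in use, we give explicit bounds that are optimal up to an absolute constant, uniformly over the whole family. Several of these are exact in the symmetric case. We apply the results to the centered equilibrium transformation and to the Malliavin-Stein method.
\end{abstract}

\noindent{\bf AMS 2020 Subject Classification:} Primary 60F05; 62E17

\section{Introduction}

\subsection{Overview of Stein factors for variance-gamma approximation}

Let $r>0$, $\theta\in\mathbb{R}$, $\sigma>0$ and $\mu\in\mathbb{R}$, and put
\[\nu=\frac{r-1}{2},\qquad \gamma=\sqrt{\theta^2+\sigma^2},\qquad \alpha=\frac{\gamma}{\sigma^2},\qquad\beta=\frac{\theta}{\sigma^2}.\]
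A random variable $Z$ has the variance-gamma distribution $\mathrm{VG}(r,\theta,\sigma,\mu)$ if $Z-\mu$ has density
\begin{equation}\label{pdf}p(x)=\frac{\ee^{\beta x}}{\sigma\sqrt{\pi}\,\Gamma(\frac r2)}\bigg(\frac{|x|}{2\gamma}\bigg)^{\nu}K_\nu(\alpha|x|),\qquad x\in\mathbb{R}.\end{equation}
The modified Bessel functions $I_\nu$ and $K_\nu$ are recalled in Appendix \ref{app}. The family contains the Laplace and product normal laws, and has the normal and gamma laws as limits \cite{kkp}. We take $\mu=0$ unless stated otherwise; for general $\mu$, replace $x$ by $x-\mu$.

Gaunt \cite{g14} adapted Stein's method \cite{stein} to this family by means of the equation
\begin{equation}\label{steq}\mathcal{L}f(x):=\sigma^2xf''(x)+(\sigma^2r+2\theta x)f'(x)+(r\theta-x)f(x)=\tilde h(x),\end{equation}
where $\tilde h=h-\E h(Z)$. By the solution of (\ref{steq}) we always mean
\begin{align}f(x)=-\frac{\ee^{-\beta x}}{\sigma^2|x|^\nu}\bigg\{&K_\nu(\alpha|x|)\int_0^x\ee^{\beta t}|t|^\nu I_\nu(\alpha|t|)\tilde h(t)\dd t\nonumber\\
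\label{soln}&+I_\nu(\alpha|x|)\int_x^\infty\ee^{\beta t}|t|^\nu K_\nu(\alpha|t|)\tilde h(t)\dd t\bigg\}.\end{align}
If $h$ is bounded, then so are $f$ and $f'$ \cite{g14,dgv}. Since $\E h(W)-\E h(Z)=\E\mathcal{L}f(W)$, estimates for $f$ and its derivatives, known as Stein factors, enter the resulting error bounds. The Kolmogorov distance calls for estimates valid for bounded $h$, and the Wasserstein distance $d_{\mathrm{W}}$ for estimates valid for Lipschitz $h$.

For $\theta=0$, such estimates were obtained by Gaunt \cite[Theorem 3.1]{g20}, building on \cite{g14} and the iterative technique of \cite{dgv}. His nine inequalities include
\[\|f\|\leq\frac72\|h'\|,\qquad \|f''\|\leq\frac{9}{\sigma^2(r+1)}\|h'\|,\qquad\|xf'(x)\|\leq\frac92\bigg(\frac32+\frac1{2(r+1)}\bigg)\|h'\|,\]
where $\|\cdot\|$ is the essential supremum norm. He extended all nine to general $\theta$ in \cite[Theorem 3.1]{g22}. To our knowledge these are the best bounds of this kind for the full family, and they are an ingredient of the optimal six moment theorem of \cite{aet}. However, each of their constants contains a power of $1+\theta^2/\sigma^2$ whose exponent grows linearly in $r$. The same is true of the bounds of \cite{dgv} for $\|f\|$ and $\|f'\|$ with $h$ bounded.

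More is known in two neighbouring settings. When $r=2$, the function $xf(x)$ solves an equation with constant coefficients, for which accurate bounds are given in \cite{g21,dgs}. For first order Stein equations, kernel representations lead to sharp Stein factors; see Daly \cite{daly} and the general theory of Rapin and Swan \cite{rs}, who mention the VG equation as a possible extension of their work.

\subsection{Summary of results and outline of the paper}

We bound all eleven quantities mentioned above, for all $r$, $\theta$ and $\sigma$ (Theorem \ref{main}), and prove matching lower bounds (Theorem \ref{opt}). The three constants displayed in the abstract are exact for all parameter values. Two more are the best constants that hold uniformly in $\theta/\sigma$. Every bound is within an absolute factor of the best constant, so the dependence on the parameters is completely determined. Each best constant is also expressed as the supremum of an explicit function (Lemma \ref{kernel}), although for the remaining eight quantities we evaluate this supremum in closed form only in special cases. Corollary \ref{sym} gives the results for $\theta=0$ in the norms used in \cite{g20}.

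The proofs combine two descriptions of the solution. The first is the formula
\begin{equation}\label{mehler}f(x)=-\int_0^1\E h'(sx+Y_s)\dd s,\end{equation}
for certain explicit random variables $Y_s$. It is an asymmetric Laplace smoothing of the semigroup formula that Arras and Houdr\'e \cite{ah} introduced for self-decomposable laws. Their formula solves a different, non-local, Stein equation; see \cite{bv} for its use with bilateral gamma laws. The second description is a Green kernel whose sign changes can be counted, in the spirit of \cite{daly,rs}. The most delicate point is the sharp bound for $f''$ when $r>2$ and $x$ has the opposite sign to $\theta$.

Section \ref{sec2} introduces the variables $Y_s$. Section \ref{sec3} contains the main results and the proof of the upper bounds, and Section \ref{sec4} gives two applications. The proofs of one lemma, of the lower bounds and of Corollary \ref{sym} are in Section \ref{sec5}. Appendix \ref{app} contains the facts about Bessel functions that we use.

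\section{The class of variance-gamma distributions}\label{sec2}

Set $a=\gamma+\theta$ and $b=\gamma-\theta$, so that $ab=\sigma^2$ and $a+b=2\gamma$, and let
\[Q(t)=(1-at)(1+bt)=1-2\theta t-\sigma^2t^2.\]
Then $Z$ has characteristic function $Q(\ii t)^{-r/2}$, mean $r\theta$ and variance $r(\sigma^2+2\theta^2)\leq2r\gamma^2$ (see \cite{kkp}). We write $w_\pm=\max(\pm w,0)$. We often use the following standard fact, which we call the \emph{ratio principle}: if the ratio $g_2/g_1$ of two probability densities is non-decreasing, then $g_2$ is stochastically larger than $g_1$.

\begin{lemma}\label{Ys}For $0<s<1$, the function $Q(\ii st)^{r/2-1}Q(\ii t)^{-r/2}$ is the characteristic function of a random variable $Y_s$ with a continuous density $p_s$. Let $p_s^\circ$ denote this density when $\theta=0$ and $\sigma=1$.

(i) If $r\leq2$, there are random variables $a'\in[sa,a]$ and $b'\in[sb,b]$ such that
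\begin{equation}\label{mix}p_s(w)=\E\bigg[\frac{\ee^{-w_+/a'-w_-/b'}}{a'+b'}\bigg],\qquad \E\bigg[\frac1{a'b'}\bigg]=\frac{s^{r-2}}{\sigma^2}.\end{equation}
Moreover $p_s^\circ(0)\leq\gamma p_s(0)\leq\frac12s^{r/2-1}$, and the upper bound is approached as $\sigma\to0$ with $\theta\neq0$ fixed.

(ii) If $r\geq2$ or $\theta=0$, then $\gamma p_s(w)\leq p_s^\circ(0)$ for all $w$. If $r\geq2$, then $p_s^\circ(0)\leq\frac12$.
\end{lemma}

\begin{proof}Let $d_k=\Gamma(\frac r2+k)/(\Gamma(\frac r2)k!)$ and
\[g(y)=s^{r/2-1}\ee^{-y/s}\sum_{k\geq0}\frac{d_k}{k!}\bigg(\frac{(1-s)y}{s}\bigg)^k,\qquad y>0.\]
Termwise integration shows that $g$ is a density with moment generating function $(1-st)^{r/2-1}(1-t)^{-r/2}$. So we may take $Y_s=aX-bX'$, with $X$ and $X'$ independent with density $g$. The characteristic function is integrable, so $p_s$ is continuous.

(i) Let $B\sim\mathrm{Beta}(\frac r2,1-\frac r2)$, with $B=1$ if $r=2$. For $z_1,z_2$ with positive real part, the beta integral gives
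\[\E[((1-B)z_1+Bz_2)^{-1}]=z_1^{r/2-1}z_2^{-r/2}.\]
Put $\xi_n=(1-B)s^n+B$, so that $\E[1/\xi_n]=s^{n(r/2-1)}$, and define $a',b'>0$ by
\[(1-B)Q(st)+BQ(t)=1-2\theta\xi_1t-\sigma^2\xi_2t^2=(1-a't)(1+b't).\]
Each root of this polynomial lies between the corresponding roots of $Q(t)$ and $Q(st)$, which gives the ranges of $a'$ and $b'$. Taking $z_1=Q(\ii st)$ and $z_2=Q(\ii t)$ exhibits $Y_s$ as a mixture of asymmetric Laplace laws. Since $a'b'=\sigma^2\xi_2$, this proves (\ref{mix}). The remaining claims follow from $a'+b'=2(\theta^2\xi_1^2+\sigma^2\xi_2)^{1/2}$ and $\xi_1^2\leq\xi_2$.

(ii) Let $g^*$ be the symmetric decreasing rearrangement of $g$. The Hardy-Littlewood inequality \cite[Theorem 3.4]{ll} gives
\[p_s(w)=\int g(w/a+bt)g(at)\dd t\leq\int g^*(bt)g^*(at)\dd t.\]
If $r\geq2$, then $d_{k+1}/d_k$ is non-increasing. The logarithmic derivative of $\sum d_ky^k/k!$ is the mean of $d_{k+1}/d_k$ under weights proportional to $d_ky^k/k!$, so it is non-increasing in $y$ by the ratio principle. Thus $g$ is log-concave. So is $g^*$, because the length of the interval $\{\log g>u\}$ is concave in $u$. Hence $g^*(at)g^*(bt)\leq g^*(\gamma t)^2$, and this is trivially true also when $\theta=0$. Therefore $\gamma p_s(w)\leq\int g^2=p_s^\circ(0)$. Finally, if $r\geq2$, the characteristic function of $p_s^\circ$ is at most $(1+t^2)^{-1}$, which gives $p_s^\circ(0)\leq\frac12$.
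\end{proof}

\section{Bounds for the solution of the Stein equation}\label{sec3}

We write $\osc(g)=\operatorname{ess\,sup}g-\operatorname{ess\,inf}g$. For $j\in\{0,1\}$, define
\[\kappa_0(r)=\frac{\sqrt\pi\,\Gamma(\frac r2)}{4\Gamma(\frac{r+1}2)},\qquad\kappa_1(r)=\frac{\Gamma(\frac{r+1}2)}{2\sqrt\pi\,\Gamma(\frac r2+1)},\qquad c_j(r)=\begin{cases}1/(r+2j),&r\leq2,\\ \kappa_j(r),&r\geq2,\end{cases}\]
and let $\lambda_0=\max(1,2/r)$ and $\lambda_1=1$. For $r\geq2$, both $c_j(r)$ are of order $r^{-1/2}$.

\begin{theorem}\label{main}Let $r>0$, $\theta\in\mathbb{R}$, $\sigma>0$, and let $f$ be the solution of (\ref{steq}). If $h$ is Lipschitz, then
\begin{equation}\label{b0}\|f\|\leq\|h'\|.\end{equation}
Suppose that $j=0$ and $h$ is bounded and measurable, or that $j=1$ and $h$ is Lipschitz. Then, with $\omega_j=\osc(h^{(j)})$,
\begin{align}
\label{b1}\|f^{(j)}\|&\leq\frac{c_j(r)}{\gamma}\,\omega_j,\\
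\label{b2}\|f^{(j+1)}\|&\leq\frac{1}{\sigma^2(r+j)}\,\omega_j,\\
\label{b3}\|xf^{(j)}(x)\|&\leq\bigg(\lambda_j+(r-2)_+c_j(r)\frac{|\theta|}{\gamma}\bigg)\omega_j,\\
\label{b4}\|xf^{(j+1)}(x)\|&\leq\frac{1+\lambda_j}{\gamma}\,\omega_j,\\
\label{b5}\|xf^{(j+2)}(x)\|&\leq\frac{1+j+\lambda_j}{\sigma^2}\,\omega_j.
\end{align}
\end{theorem}

\begin{theorem}\label{opt}(i) The constants in (\ref{b0}) and (\ref{b2}) are best possible for every $r$, $\theta$ and $\sigma$.

(ii) For each $r$, $c_j(r)$ is the smallest number for which (\ref{b1}) holds for all $\theta$ and $\sigma$. When $\theta=0$, the best constant in (\ref{b1}) is $\kappa_j(r)/\sigma$, for every $r>0$.

(iii) The best constant in (\ref{b3}) is at least $1$. So (\ref{b3}) is sharp whenever $\lambda_j=1$ and $(r-2)_+\theta=0$.

(iv) There is an absolute constant $C$ such that, for all $r$, $\theta$, $\sigma$ and $j$, each constant in (\ref{b1})--(\ref{b5}) is at most $C$ times the best possible one.
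\end{theorem}

\begin{remark}\label{norms}{\rm (i) We have $\|\tilde h\|\leq\omega_0\leq2\|\tilde h\|$, and $\omega_0=1$ for the indicator of a half-line. Also $\omega_1\leq2\|h'\|$. Adding a linear function to $h$ changes $f$ by a constant. So, for the derivatives of $f$, the best constant with respect to $\|h'\|$ is exactly twice the best constant with respect to $\omega_1$.

(ii) Put $\theta=0$, $\sigma^2=1/r$ and let $r\to\infty$. The constants in (\ref{b0})--(\ref{b2}) then converge to those in the classical sharp bounds for the normal Stein equation (see \cite{cgs,rs}), such as $\|f'\|\leq\sqrt{2/\pi}\|h'\|$ and $\|f''\|\leq2\|h'\|$.}
\end{remark}

The next result is to be compared with Theorem 3.1 of \cite{g20}. We put $\rho=I_{\nu+1}(x)/I_\nu(x)$ and $\ell=K_{\nu+1}(x)/K_\nu(x)$.

\begin{corollary}\label{sym}Let $\theta=0$. If $h$ is Lipschitz, then
\begin{align*}\|f\|&\leq\|h'\|,&\|f'\|&\leq\frac{2\kappa_1(r)}{\sigma}\|h'\|,&\|f''\|&\leq\frac{2}{\sigma^2(r+1)}\|h'\|,\\
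\|xf'(x)\|&\leq2\|h'\|,&\|xf''(x)\|&\leq\frac2\sigma\|h'\|,&\|xf^{(3)}(x)\|&\leq\frac4{\sigma^2}\|h'\|.\end{align*}
The first four constants are best possible, and the last two are within a factor $2$ of being so. For bounded $h$, the best constants $C_i$ in $\|xf^{(i)}(x)\|\leq C_i\sigma^{-i}\|\tilde h\|$ are
\[C_0=\sup_{x>0}xu(x),\qquad C_1=\sup_{x>0}x\,\frac{2\rho\ell u(x)-(\ell-\rho)u'(x)}{\ell+\rho},\qquad C_2=2+\sup_{x>0}xu''(x),\]
where $u(x)=\int_0^1\ee^{-xt}(1-t^2)^{r/2-1}\dd t$. We have $C_0=1$ for $r\geq2$ and $C_1=1$ for $r\geq3$. For all $r$, $1\leq C_0\leq1+1/(\ee r)$ and $2\leq C_2\leq2+1/(\ee r)$.
\end{corollary}

\subsection{The kernel of the solution}

The function $-f(-x)$ is the solution for the parameter $-\theta$ and the test function $h(-x)$. It is therefore enough to consider $x>0$, provided both signs of $\theta$ are allowed. For $x>0$ and $n\geq0$, let
\begin{gather*}U_n(x)=\int_0^{1/b}t^n\ee^{-tx}Q(-t)^{r/2-1}\dd t,\qquad\Phi_n(x)=\int_{1/b}^\infty t^n\ee^{-tx}|Q(-t)|^{r/2-1}\dd t,\\
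V_n(x)=\int_0^{1/a}t^n\ee^{tx}Q(t)^{r/2-1}\dd t,\qquad\psi=U_0+V_0.\end{gather*}
Then $U_n'=-U_{n+1}$, $\Phi_n'=-\Phi_{n+1}$, $V_n'=V_{n+1}$ and
\begin{equation}\label{sep}bU_{n+1}\leq U_n,\qquad b\Phi_{n+1}\geq\Phi_n.\end{equation}
In particular, $U_n/\Phi_n$ increases with $x$ and decreases with $n$. A change of variable gives
\begin{equation}\label{scaled}x^{r+n-1}\Phi_n(x)=\int_{x/b}^\infty w^n\ee^{-w}\big[(x+aw)(bw-x)\big]^{r/2-1}\dd w,\end{equation}
and for $n\geq1$ this has a finite positive limit as $x\downarrow0$.

Since $\mathcal{L}\ee^{tx}=-(xQ(t)+\frac r2Q'(t))\ee^{tx}$, we have, on any path along which $Q$ does not vanish,
\begin{equation}\label{exact}Q(t)^{r/2-1}\mathcal{L}\ee^{tx}=-\partial_t\big(\ee^{tx}Q(t)^{r/2}\big).\end{equation}
Hence $\mathcal{L}U_0=-1$ and $\mathcal{L}\psi=\mathcal{L}\Phi_0=0$. As $\psi$ is unbounded at infinity and $\Phi_0'$ is unbounded at zero, the equation $\mathcal{L}f=g$ has at most one solution on $(0,\infty)$ with $f$ and $f'$ bounded.

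By (\ref{intrep}), $\psi$ and $\Phi_0$ are constant multiples of $\ee^{-\beta x}x^{-\nu}I_\nu(\alpha x)$ and $\ee^{-\beta x}x^{-\nu}K_\nu(\alpha x)$. Keeping track of the constant in $\psi$ and using (\ref{wr}), we find
\begin{equation}\label{wronsk}p\psi=\frac{I_\nu(\alpha x)K_\nu(\alpha x)}{\sigma^2},\qquad p\bigg(\psi'+\frac{\psi\Phi_1}{\Phi_0}\bigg)=\frac1{\sigma^2x}.\end{equation}
Let $F_{-1}=\bar F_{-1}=p$. Let $A_{-1}=p\psi/\Phi_0$ on $(0,\infty)$, and $A_{-1}=0$ elsewhere. For $j\in\{0,1\}$, define
\[F_j(y)=\int_{-\infty}^yF_{j-1},\qquad\bar F_j(y)=\int_y^\infty\bar F_{j-1},\qquad A_j(y)=\int_{-\infty}^yA_{j-1},\]
and
\[k_j(x,y)=\int_0^1s^jp_s(y-sx)\dd s.\]
By Lemma \ref{Ys} and dominated convergence, $k_j$ is continuous on $\mathbb{R}^2$. Finally, for $x>0$, put
\[M_{j,i}(x)=\max_{y\leq x}\big\{F_j(y)U_{j+i}(x)-A_j(y)\Phi_{j+i}(x)\big\},\qquad N_j=M_{j,1}+\bar F_jV_{j+1}.\]

\begin{lemma}\label{kernel}Formula (\ref{mehler}) holds for Lipschitz $h$. For $x>0$ and $j\in\{0,1\}$,
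\begin{equation}\label{green}k_j(x,y)=\begin{cases}F_j(y)U_j(x)-A_j(y)\Phi_j(x),&y\leq x,\\ \bar F_j(y)V_j(x),&y\geq x.\end{cases}\end{equation}
For $j\in\{-1,0,1\}$, on $(0,\infty)$,
\begin{align}\label{id1}A_j\Phi_{j+1}-F_jU_{j+1}&=\bar F_jV_{j+1},\\
\label{id2}A_j\Phi_{j+2}-F_jU_{j+2}&=\frac1{\sigma^2x}-\bar F_jV_{j+2}.\end{align}
In the setting of Theorem \ref{main}, for almost all $x>0$,
\begin{equation}\label{env}|f^{(j)}|\leq M_{j,0}\,\omega_j,\qquad|f^{(j+1)}|\leq N_j\,\omega_j,\qquad|f^{(j+2)}|\leq\bigg(M_{j,2}+\frac1{\sigma^2x}\bigg)\omega_j.\end{equation}
None of these three envelopes can be reduced. Also $M_{j,0}(x)=\max_yk_j(x,y)$ and $N_j(x)=\osc_y\partial_xk_j(x,y)$.
\end{lemma}

\begin{proof}By (\ref{wronsk}), formula (\ref{soln}) reads
\begin{equation}\label{soln2}f(x)=-\Phi_0(x)\int_0^x\tilde h\dd A_0-\psi(x)\int_x^\infty\tilde h\dd F_0.\end{equation}
Take $h=\mathbf{1}_{(-\infty,0]}$. The uniqueness noted above shows that $A_0\Phi_0+\bar F_0\psi=U_0$. This says that the two expressions in (\ref{green}), with $j=0$, agree at $y=x$. Denote the function they define by $k(x,y)$. Substituting $\tilde h=h-\E h(Z)$ in (\ref{soln2}) gives
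\begin{equation}\label{rep}f(x)=\int h(y)\dd_yk(x,y),\qquad\text{and}\qquad f(x)=-\int h'(y)k(x,y)\dd y\ \text{ if $h$ is Lipschitz}.\end{equation}
For $h(x)=\ee^{\ii tx}$, the function $-Q(\ii t)^{-r/2}\int_0^{\ii t}\ee^{\tau x}Q(\tau)^{r/2-1}\dd\tau$ solves (\ref{steq}), by (\ref{exact}). It is bounded and has a bounded derivative, so it equals $f$. Comparing with (\ref{rep}), we obtain
\[\int\ee^{\ii ty}k(x,y)\dd y=\int_0^1\ee^{\ii tsx}Q(\ii st)^{r/2-1}Q(\ii t)^{-r/2}\dd s.\]
Thus $k=k_0$. This proves (\ref{green}) for $j=0$, and (\ref{mehler}) follows, for $x<0$ by reflection. Since $k_0(x,\cdot)$ is a probability density and $k_1(x,y)=-\partial_x\int_{-\infty}^yk_0(x,t)\dd t$, we also get (\ref{green}) for $j=1$.

For $j=-1$, (\ref{id1}) is the definition of $A_{-1}$ and (\ref{id2}) is (\ref{wronsk}). Put
\[D_{j,i}=(-1)^i(F_jU_{j+i}-A_j\Phi_{j+i})-\bar F_jV_{j+i}.\]
For $j\in\{0,1\}$ we have $D_{j,i}'=D_{j,i+1}-D_{j-1,i+1}$, and $D_{j,0}=0$ by (\ref{green}). It follows that $D_{j,1}=D_{-1,1}=0$, and then that $D_{j,2}=D_{-1,2}$. These are (\ref{id1}) and (\ref{id2}).

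We now differentiate (\ref{rep}), splitting the integrals at $y=x$. By the identities just proved, a boundary term appears only in $f^{(j+2)}$, where it equals $h^{(j)}(x)/(\sigma^2x)$. Hence
\[f^{(j+i)}(x)=\int h^{(j)}(y)\dd_y\big[\partial_x^ik_j(x,y)\big],\qquad i=0,1,2.\]
Here $y\mapsto\partial_x^ik_j(x,y)$ vanishes at $\pm\infty$. It is continuous for $i\leq1$, and for $i=2$ it has an upward jump of size $1/(\sigma^2x)$ at $y=x$. So $|f^{(j+i)}(x)|$ is at most $\omega_j$ times its total increase. Equality holds when $h^{(j)}$ is the indicator of the set on which it increases. (For $i=2$, include a short interval around $x$ and let it shrink.)

It remains to compute the total increase. By (\ref{wronsk}), $A_{-1}/F_{-1}=\psi/\Phi_0$ increases on $(0,\infty)$, and therefore so does $A_0/F_0$. Consequently, on $(-\infty,x]$, the function $y\mapsto F_j(y)U_{j+i}(x)-A_j(y)\Phi_{j+i}(x)$ increases from $0$ to its maximum $M_{j,i}(x)$, attained in $[0,x]$, and decreases thereafter. On $(x,\infty)$, the function $\bar F_j(y)V_{j+i}(x)$ decreases to $0$. The total increases for $i=0,1,2$ are thus the three envelopes in (\ref{env}). The last assertion follows from the same description.
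\end{proof}

\subsection{Proof of Theorem \ref{main}}

Inequality (\ref{b0}) is immediate from (\ref{mehler}). For the others, we bound the envelopes in (\ref{env}).

\medskip\noindent\emph{Proof of (\ref{b1}).} If $r\leq2$, Lemma \ref{Ys}(i) gives
\[M_{j,0}\leq\frac1{2\gamma}\int_0^1s^{j+r/2-1}\dd s=\frac1{(r+2j)\gamma}.\]
If $r\geq2$ or $\theta=0$, part (ii) gives $\gamma M_{j,0}\leq\int_0^1s^jp_s^\circ(0)\dd s$. This integral is $k_j(0,0)=\bar F_j(0)V_j(0)$, evaluated at $\theta=0$, $\sigma=1$. For these parameters, $\bar F_0(0)=\frac12$, $V_0(0)=2\kappa_0(r)$, $V_1(0)=1/r$ and $\bar F_1(0)=\E Z_+=r\kappa_1(r)$. Hence
\begin{equation}\label{kappa}\int_0^1s^jp_s^\circ(0)\dd s=\kappa_j(r).\end{equation}

\medskip\noindent\emph{Proof of (\ref{b2}).} If $r\leq2$, then (\ref{mix}) gives $\osc(p_s')=\E[1/(a'b')]=s^{r-2}/\sigma^2$. Therefore
\[N_j(x)\leq\int_0^1s^{j+1}\osc(p_s')\dd s=\frac1{\sigma^2(r+j)}.\]
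For any $r$, let $z\in[0,x]$ attain the maximum in $M_{j,1}(x)$. By (\ref{id1}),
\begin{equation}\label{Nform}N_j(x)=\Phi_{j+1}(x)\int_z^x\bigg\{A_{j-1}(t)-F_{j-1}(t)\frac{U_{j+1}(x)}{\Phi_{j+1}(x)}\bigg\}\dd t\leq A_j(x)\Phi_{j+1}(x).\end{equation}
As $U_{j+1}/\Phi_{j+1}$ is increasing, replacing its argument $x$ by $t$ can only increase the integral. Then (\ref{id2}), with $j-1$ in place of $j$, gives
\begin{equation}\label{key}N_j(x)\leq\int_z^x\bigg\{\frac1{\sigma^2t}-\bar F_{j-1}(t)V_{j+1}(t)\bigg\}\frac{\Phi_{j+1}(x)}{\Phi_{j+1}(t)}\dd t.\end{equation}
Suppose that $r>2$ and $\theta\geq0$. Then $(x+aw)(bw-x)=\sigma^2w^2-2\theta wx-x^2$ decreases in $x$. By (\ref{scaled}), $\Phi_{j+1}(x)/\Phi_{j+1}(t)\leq(t/x)^{r+j}$ for $t\leq x$, and (\ref{key}) yields $N_j\leq1/(\sigma^2(r+j))$. The remaining case is the following lemma, which we prove in Section \ref{sec5}.

\begin{lemma}\label{light}If $r>2$ and $\theta<0$, then $N_j(x)\leq1/(\sigma^2(r+j))$ for $x>0$ and $j\in\{0,1\}$.\end{lemma}

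\noindent\emph{Proof of (\ref{b3}).} We show that
\begin{equation}\label{xM}xM_{j,0}(x)\leq\lambda_j+(r-2)_+\theta_+c_j(r)/\gamma.\end{equation}
Suppose that $r\geq2$, and let $x_0=(r-2)\theta$. The function $\ee^{-x_0t}Q(-t)^{r/2-1}$ equals $1$ at $t=0$ and is non-increasing on $(0,1/b)$. Comparing with the exponential density of rate $x-x_0$, we get
\begin{equation}\label{Ubd}U_0(x)\leq\frac1{x-x_0},\qquad\frac{U_1(x)}{U_0(x)}\leq\frac1{x-x_0},\qquad x>x_0.\end{equation}
Clearly $M_{0,0}\leq U_0$. Since $\Phi_1/U_1\geq\Phi_0/U_0$, we also have, for $y\leq x$,
\[k_1(x,y)\leq\frac{U_1(x)}{U_0(x)}\int_{-\infty}^yk_0(x,t)\dd t\leq\frac{U_1(x)}{U_0(x)}.\]
So $(x-x_0)M_{j,0}\leq1$ for all $x>0$. Together with $M_{j,0}\leq c_j(r)/\gamma$, this gives (\ref{xM}).

For the case $r<2$, we note that
\begin{equation}\label{cheb}\int_0^1\ee^{-ty}(1-t)^{r/2-1}\dd t\leq\frac{\lambda_0}{y},\qquad y>0.\end{equation}
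This is clear for $r\geq2$. For $r<2$ it is Chebyshev's integral inequality, the two factors being monotone in opposite directions. If $r<2$, then $Q(-t)^{r/2-1}\leq(1-bt)^{r/2-1}$, so $xM_{0,0}\leq xU_0\leq\lambda_0$. Also, by (\ref{mix}), $sp_s(w)$ is at most the probability density $(2\gamma)^{-1}\ee^{-w_+/a-w_-/b}$. Substituting $w=y-sx$ gives $xk_1(x,y)\leq1$.

\medskip\noindent\emph{Proof of (\ref{b4}).} We have
\begin{equation}\label{scaled2}x^{r/2}\ee^{x/b}\Phi_n(x)=\int_0^\infty\ee^{-w}(bw)^{r/2-1}g_n\Big(\frac1b+\frac wx\Big)\dd w,\qquad g_n(t)=t^n(1+at)^{r/2-1}.\end{equation}
If $n\geq1$ or $r\geq2$, then $g_n$ is non-decreasing, so (\ref{scaled2}) is non-increasing in $x$. By (\ref{key}) and (\ref{cheb}),
\begin{equation}\label{xN}xN_j(x)\leq\frac1{\sigma^2}\int_0^x\Big(\frac tx\Big)^{r/2-1}\ee^{-(x-t)/b}\dd t\leq\frac{\lambda_0}{a}.\end{equation}
If $r\leq2$, then (\ref{mix}) shows that the positive and negative parts of $s^2p_s'(w)$ are at most $(2\gamma b)^{-1}\ee^{w/b}\mathbf{1}(w<0)$ and $(2\gamma a)^{-1}\ee^{-w/a}\mathbf{1}(w>0)$. Each of these has integral $1/(2\gamma)$, so
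\begin{equation}\label{xN1}xN_1(x)\leq1/\gamma,\qquad r\leq2.\end{equation}
If $\theta\geq0$, then $a\geq\gamma$, and the last two displays give $xN_j\leq\lambda_j/\gamma$.

Now let $\theta<0$, so that $b>\gamma$. By (\ref{sep}), $M_{j,i+1}\leq M_{j,i}/b$. Hence (\ref{xM}) gives $xM_{j,1}\leq\lambda_j/\gamma$. The polynomial $Q$ is symmetric about $-\beta$ and $t_+^{j+1}\ee^{tx}$ is non-decreasing in $t$, so
\[V_{j+2}+\beta V_{j+1}=\int_{-1/b}^{1/a}(t+\beta)t_+^{j+1}\ee^{tx}Q(t)^{r/2-1}\dd t\geq0.\]
Using (\ref{id2}), (\ref{sep}), (\ref{id1}) and $1/b-\beta=\gamma/\sigma^2$, we obtain
\[\frac1{\sigma^2x}\geq\bar F_jV_{j+2}+\frac1b\bar F_jV_{j+1}\geq\frac{\gamma}{\sigma^2}\bar F_jV_{j+1}.\]
Thus $xN_j\leq(1+\lambda_j)/\gamma$.

\medskip\noindent\emph{Proof of (\ref{b5}).} We have
\begin{equation}\label{xM2}\sigma^2xM_{j,2}\leq axM_{j,1}\leq axN_j.\end{equation}
For $j=0$, this is at most $\lambda_0$ by (\ref{xN}). For $j=1$, it is at most $2$ by (\ref{xN}), (\ref{xN1}) and $a<2\gamma$. \hfill$\Box$

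\section{Applications}\label{sec4}

In bounding $d_{\mathrm{W}}$ we may restrict attention to test functions with $\|h'\|\leq1$ and bounded derivatives of all higher orders. For these, $f$ is smooth by (\ref{mehler}).

\subsection{The centered equilibrium transformation of order $r$}

Let $W$ have mean zero and variance $r\sigma^2$, and write $T_rg(x)=xg'(x)+rg(x)$. Following \cite[Section 4]{g20}, $W^{V_r}$ has the centered equilibrium distribution of order $r$ if $\E Wg(W)=\sigma^2\E T_rg'(W^{V_r})$ for all twice differentiable $g$ for which the expectations exist.

\begin{corollary}\label{equil}Let $Z\sim\mathrm{VG}(r,0,\sigma,0)$ and $\E|W|^3<\infty$. For any coupling of $W$ and $W^{V_r}$,
\[d_{\mathrm{W}}(W,Z)\leq\max\bigg\{2,\frac6{r+1}\bigg\}\E|W-W^{V_r}|.\]
\end{corollary}

The constant in \cite[Theorem 4.10]{g20} is $\frac94(5+\frac1{r+1})$. The case $r=2$ of Corollary \ref{equil} is in \cite{g21}. With $r=1$, the constant $20.11$ in the Wasserstein bound for binary sequence comparison in \cite[Section 5.3]{g20} is reduced to $4.875$.

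\begin{proof}Let $w=(xf)'$. We have $\E h(W)-\E h(Z)=\sigma^2\E[T_rf'(W)-T_rf'(W^{V_r})]$ and $\sigma^2(T_rf')'=h'+w$, so it suffices to bound $\|w\|$.

Let $r\geq2$. Then $xU_1\leq U_0$ by (\ref{Ubd}), and $x\Phi_1\geq\Phi_0$ by (\ref{scaled2}). By (\ref{green}), $\partial_x(xk_0(x,y))$ is therefore non-negative, and its integral over $y$ is $1$. So (\ref{rep}) gives $\|w\|\leq1$.

Let $r<2$. The function $w$ is bounded, by Theorem \ref{main}, and differentiating (\ref{steq}) gives $\sigma^2w''-w=h'+(2-r)\sigma^2f''$. So $-w$ is the convolution of the right-hand side with a Laplace density. By (\ref{b2}), $1+\|w\|\leq2+2(2-r)/(r+1)=6/(r+1)$.
\end{proof}

\subsection{Malliavin-Stein method for variance-gamma approximation}

We use the notation of \cite{np} for Malliavin operators, and set $\Gamma_1(G)=G$ and $\Gamma_n(G)=\langle DG,-DL^{-1}\Gamma_{n-1}(G)\rangle$. The next bound is due to Eichelsbacher and Th\"ale \cite{et}, with explicit constants given in \cite{g20,g22}. Only the constants are new. They enter the six moment theorems of those papers, and they no longer grow with $r$ or $|\theta|/\sigma$.

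\begin{corollary}Let $G$ be a centered element of a finite sum of Wiener chaoses, and let $Z\sim\mathrm{VG}(r,\theta,\sigma,-r\theta)$. Then
\[d_{\mathrm{W}}(G,Z)\leq\frac{2}{\sigma^2(r+1)}\E\big|\sigma^2(G+r\theta)+2\theta\Gamma_2(G)-\Gamma_3(G)\big|+\frac{2c_1(r)}{\gamma}\big|\Var Z-\Var G\big|.\]
\end{corollary}

\begin{proof}Malliavin integration by parts gives $\E Gf'(G)=\E\Gamma_2(G)f''(G)$ and $\E Gf(G)=\Var(G)\,\E f'(G)+\E\Gamma_3(G)f''(G)$. The Stein equation with $\mu=-r\theta$ then yields
\[\E h(G)-\E h(Z)=\E\big[f''(G)\{\sigma^2(G+r\theta)+2\theta\Gamma_2(G)-\Gamma_3(G)\}\big]+(\Var Z-\Var G)\,\E f'(G).\]
Now apply (\ref{b1}) and (\ref{b2}) with $j=1$.
\end{proof}

\section{Further proofs}\label{sec5}

\noindent\emph{Proof of Lemma \ref{light}.} For $c>0$, the function $c^{-1}f(x/c)$ is the solution for the parameters $(r,c\theta,c\sigma)$ and the test function $h(x/c)$. This leaves $\sup_x\sigma^2N_j(x)$ unchanged, so we may assume that $\alpha=1$. Put $\delta=-\beta\in(0,1)$. Then $Q(t)=\sigma^2(1-(t-\delta)^2)$. In terms of the random variables $S$ and $T$ of Appendix \ref{app}, and by (\ref{wronsk}),
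\begin{equation}\label{dict}m_n:=\frac{\Phi_n}{\Phi_0}=\E(S-\delta)^n,\qquad\frac{V_2}{\psi}=\E(T+\delta)_+^2,\qquad A_{-1}\Phi_0=p\psi=\frac1{\sigma^2x(\ell+\rho)}.\end{equation}

Consider first $j=0$. By (\ref{mom}),
\[\frac{m_2}{m_1^2}=1+\frac{\Var S}{(\ell-\delta)^2}\geq\frac{\E S^2}{\ell^2}\geq\frac r{x\ell}.\]
Hence $(1/\Phi_1)'=m_2/(m_1^2\Phi_0)\geq\sigma^2rA_{-1}$. Integrating gives $A_0\Phi_1\leq1/(\sigma^2r)$, and (\ref{Nform}) completes this case.

Now let $j=1$, and put
\[\Lambda=\big(\log(x^{r+1}\Phi_2)\big)'=\frac{r+1}x-\frac{\Phi_3}{\Phi_2}.\]

\emph{The case $2<r\leq3$.} It suffices to show that
\begin{equation}\label{goal1}\Lambda\leq(r+1)\sigma^2\bar F_0V_2.\end{equation}
Indeed, the term in braces in (\ref{key}) is then at most $\Phi_3/(\sigma^2(r+1)\Phi_2)$, and $\Phi_3/\Phi_2^2=(1/\Phi_2)'$.

Let $\tilde\E$ denote expectation for the law of $S$ reweighted by $(S-\delta)^2$. The derivative in $s$ of $(s-\delta)^n(s^2-1)^{r/2-1}\ee^{-xs}$ has integral zero over $(1,\infty)$. For $n=2$ and $n=3$ this gives, respectively,
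\[x=\tilde\E\bigg[\frac2{S-\delta}+\frac{(r-2)S}{S^2-1}\bigg]\geq r\tilde\E\frac1S,\qquad x\Lambda=(r-2)\tilde\E\frac{\delta S-1}{S^2-1}\leq(r-2)\delta\,\tilde\E\frac1{S+1}.\]
As $1/(S+1)$ is a concave increasing function of $1/S$, Jensen's inequality gives
\[\Lambda\leq\frac{(r-2)\delta}{r+x}.\]

We turn to the right-hand side of (\ref{goal1}). By (\ref{wr}) and $K_{\nu-1}\leq K_\nu$, we have $p'\geq-(1+\delta)p$ on $(0,\infty)$. Hence $\bar F_0\geq p/(1+\delta)$. By Lemma \ref{ratios}, $x(\ell+\rho)\leq2(r+x)$. By the ratio principle, $\E(T+\delta)_+^2$ is at least its value at $x=0$. There $T$ is symmetric with variance $1/(r+1)$, and $(\delta+t)_+^2+(\delta-t)_+^2\geq2\delta^2+t^2$. So $(r+1)\E(T+\delta)_+^2\geq(r+1)\delta^2+\frac12$, and (\ref{dict}) gives
\[(r+1)\sigma^2\bar F_0V_2\geq\frac{(r+1)\delta^2+\frac12}{2(1+\delta)(r+x)}.\]
Inequality (\ref{goal1}) follows because, for $r\leq3$,
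\[(r+1)\delta^2+\tfrac12-2(r-2)\delta(1+\delta)\geq2\delta^2-2\delta+\tfrac12\geq0.\]

\emph{The case $r>3$.} We show that $(1/\Phi_2)''\geq\sigma^2(r+1)A_{-1}$. Two integrations then give $A_1\Phi_2\leq1/(\sigma^2(r+1))$, and (\ref{Nform}) applies.

The integrand in (\ref{scaled}) is jointly log-concave in $(w,x)$. By Pr\'ekopa's theorem \cite{prekopa} that marginals of log-concave functions are log-concave, $\Lambda'\leq0$. Thus
\[\Phi_2\Big(\frac1{\Phi_2}\Big)''=\Big(\frac{r+1}x-\Lambda\Big)^2-\frac{r+1}{x^2}-\Lambda'\geq\frac{r+1}{x^2}H,\qquad H:=r-2x\Lambda.\]
Put $q=1/\ell$ and $R=xqm_2$. By (\ref{dict}), it is enough to prove that
\begin{equation}\label{goal2}(1+\rho q)H\geq R.\end{equation}
By (\ref{mom}), $R=r-2\delta x+(1+\delta^2)xq$. The function $x^{r+1}\Phi_2$ is a constant multiple of $\ee^{\delta x}x^{\nu+1}K_{\nu+1}(x)R$. Hence $\Lambda=\delta-q+R'/R$, and
\[H=R+(1-\delta^2)xq-2xR'/R.\]
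Lemma \ref{ratios} gives
\begin{align*}R&=r-2\delta x(1-q)+(1-\delta)^2xq\geq(1-\delta)\{r+(1-\delta)xq\},\\
R'&=-2\delta+(1+\delta^2)(xq)'\leq(1-\delta)^2(xq)'\leq2(1-\delta)^2q.\end{align*}
Therefore $2xR'/R\leq4(1-\delta)xq/r$, and
\begin{equation}\label{Hbd}H\geq R-\varepsilon(1-\delta)xq,\qquad\varepsilon:=4/r-1-\delta.\end{equation}
If $\varepsilon\leq0$, then (\ref{goal2}) holds. Suppose that $\varepsilon>0$. Since $r>3$, we have $\varepsilon<\frac13$ and $1-\delta-\varepsilon=2-4/r>\frac23$. Using the lower bound for $R$ and then $xq\geq x-r/2$, we get
\[H\geq(1-\delta)\big(r+\tfrac23xq\big)\geq\tfrac23(1-\delta)(r+x).\]
As $\rho\geq x/(r+1+x)$, it follows that $\rho qH\geq\frac12(1-\delta)xq$. Adding this to (\ref{Hbd}) proves (\ref{goal2}). \hfill$\Box$

\bigskip\noindent\emph{Proof of Theorem \ref{opt}.} By Lemma \ref{kernel}, the best constants are the suprema of the envelopes in (\ref{env}), multiplied by $x$ where appropriate, over $x>0$ and both signs of $\theta$. In particular, for (\ref{b1}) and (\ref{b3}) they are $\sup k_j(x,y)$ and $\sup|x|k_j(x,y)$, taken over $\mathbb{R}^2$.

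(i) If $h(x)=x$, then $f=-1$, so (\ref{b0}) is sharp. Let $x\downarrow0$. By (\ref{id2}) and $xp(x)\to0$, we have $A_{j-1}\Phi_{j+1}\sim1/(\sigma^2x)$. By (\ref{scaled}), $\Phi_{j+1}$ is asymptotic to a multiple of $x^{-r-j}$. Hence $A_j\Phi_{j+1}\to1/(\sigma^2(r+j))$. Taking $y=0$ in the definition of $M_{j,1}$ gives
\[N_j(x)\geq A_j(x)\Phi_{j+1}(x)-\{F_j(x)-F_j(0)\}U_{j+1}(x)\to\frac1{\sigma^2(r+j)}.\]

(ii) If $r\leq2$ or $\theta=0$, then every $p_s$ has its maximum at $0$, and the best constant is $k_j(0,0)=\int_0^1s^jp_s(0)\dd s$. For $\theta=0$, this is $\kappa_j(r)/\sigma$ by (\ref{kappa}). For $r\leq2$, Lemma \ref{Ys}(i) shows that $\gamma k_j(0,0)\to1/(r+2j)$ as $\sigma\to0$ with $\theta\neq0$ fixed.

(iii) Let $x\to\infty$ with $y=x-\sqrt x$. Then $U_j(x)\sim x^{-j-1}$ and $F_j(y)\sim x^j$. Since $k_j\geq0$, we also have $A_j(y)\Phi_j(x)\leq\ee^{-\sqrt x/b}F_j(y)U_j(y)$. So $xk_j(x,y)\to1$ by (\ref{green}).

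(iv) We first give lower bounds for (\ref{b4}) and (\ref{b5}) that hold for all $r$. As $x\to\infty$, we have $\bar F_j\sim a^{j+1}p$ and $V_{j+1}\sim a^{-j-1}\psi$. So, by (\ref{wronsk}) and (\ref{wr}),
\begin{equation}\label{lowinf}xN_j\geq x\bar F_jV_{j+1}\to\frac1{2\gamma}.\end{equation}
By (\ref{env}), the best constant in (\ref{b5}) is at least $1/\sigma^2$. This settles (\ref{b4}) and (\ref{b5}) when $j=1$ or $r\geq2$.

Let $r\geq2$. Take $Z'\sim\mathrm{VG}(r-2,\theta,\sigma,0)$ independent of $Y_s$, with $Z'=0$ if $r=2$. Comparing characteristic functions shows that $sZ'+Y_s$ has the law of $Z$. Hence $\E k_j(Z',y)=p(y)/(j+1)$. The supremum of any density is at least $(12\times\text{variance})^{-1/2}$, so $\sup p\geq(24r)^{-1/2}/\gamma$. This settles (\ref{b1}). Let $C^*$ be the best constant in (\ref{b3}). From $|\E Z'|\leq|Z'|+|Z'-\E Z'|$ and (\ref{b1}), we obtain
\[(r-2)|\theta|\frac{\sup p}{j+1}\leq C^*+\frac{c_j(r)}\gamma\sqrt{\Var Z'}\leq C^*+\sqrt{2r}\,c_j(r).\]
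Since $C^*\geq1$ and $c_j(r)$ is of order $r^{-1/2}$, this settles (\ref{b3}).

Let $r\leq2$. Lemma \ref{Ys}(i) and (\ref{kappa}) give $k_j(0,0)\geq\kappa_j(r)/\gamma$. Here
\[\kappa_0(r)=\frac12\int_0^1(1-t^2)^{r/2-1}\dd t\geq\frac1{2r},\]
and $\kappa_1(r)\geq\frac14$ because $p_s^\circ(0)\geq\frac12$ by (\ref{mix}). This settles (\ref{b1}).

In view of (iii), only (\ref{b3})--(\ref{b5}) with $j=0$ and $r\leq2$ remain. Take $h=\mathbf{1}_{(-\infty,0]}$, so that $f=F_0(0)U_0$ on $(0,\infty)$ and $F_0(0)U_0(0)=k_0(0,0)\geq1/(2r\gamma)$. On $(0,1/b)$, the ratio of $Q(-t)^{r/2-1}$ to the symmetric weight $(t(1-bt))^{r/2-1}$ is non-decreasing. By the ratio principle and Jensen's inequality, $U_i(0)\geq(2b)^{-i}U_0(0)$. Also $U_i(b)\geq U_i(0)/\ee$. At the point $x=b$ we therefore have
\[b|f^{(i)}(b)|\geq\frac{b^{1-i}}{2^{i+1}\ee\,r\gamma},\qquad i=0,1,2.\]
The sign of $\theta$ is at our disposal. Choose it so that $b\geq\gamma$ when $i=0$, and so that $1/b=a/\sigma^2\geq\gamma/\sigma^2$ when $i=2$. The lower bounds are then absolute multiples of $1/r$, $1/(r\gamma)$ and $1/(r\sigma^2)$, as required. \hfill$\Box$

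\bigskip\noindent\emph{Proof of Corollary \ref{sym}.} By scaling we may take $\sigma=1$, so that $a=b=\gamma=1$ and $U_0=u$. The first four inequalities and their sharpness follow from Theorems \ref{main} and \ref{opt} and Remark \ref{norms}. By (\ref{xN}), (\ref{xN1}) and (\ref{xM2}), we have $xM_{1,2}\leq xN_1\leq1$, which gives the next two. The corresponding lower bounds come from (\ref{lowinf}) and (\ref{env}).

Let $h$ be bounded. Any bounded function on $(0,\infty)$ is the restriction of an odd, hence centered, function of the same norm. Also $\psi'$ and $\psi''$ are positive on $(0,\infty)$. Differentiating (\ref{soln2}), we see that the suprema of $|f|$, $|f'|$ and $|f''|$ at $x$, over $\|\tilde h\|\leq1$, are
\[A_0\Phi_0+\bar F_0\psi=U_0,\qquad \eta:=\ell A_0\Phi_0+\rho\bar F_0\psi,\qquad\frac1x+A_0\Phi_2+\bar F_0\psi''=\frac2x+U_2.\]
The last equality is (\ref{id2}). By (\ref{id1}), $U_1=\ell A_0\Phi_0-\rho\bar F_0\psi$, and so $\eta=(2\rho\ell U_0+(\ell-\rho)U_1)/(\ell+\rho)$. This proves the formulas for the $C_i$.

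As $x\to\infty$, both $xU_0$ and $x\eta$ tend to $1$. For $r\geq2$, (\ref{Ubd}) gives $C_0=1$. Write $w(t)=(1-t^2)^{r/2-1}$. We have $w(t)-1\leq t^2w(t)$, $x\ee^{-xt}\leq1/(\ee t)$ and $\int_0^1tw(t)\dd t=1/r$. Hence $xU_0\leq1+xU_2$ and $xU_2\leq1/(\ee r)$.

Finally, let $r\geq3$. Since $\rho\ell<1$, we have $(2\rho\ell)^2+(\ell-\rho)^2\leq(\ell+\rho)^2$. By the Cauchy-Schwarz and Minkowski inequalities,
\[\eta\leq\sqrt{U_0^2+U_1^2}\leq\int_0^1\sqrt{1+t^2}\,w(t)\ee^{-xt}\dd t\leq\frac1x.\]
Thus $C_1=1$. \hfill$\Box$

\appendix
\section{Properties of modified Bessel functions}\label{app}

The following formulas are in \cite[Chapter 10]{olver}. For $\nu>-\frac12$ and $x>0$,
\begin{equation}\label{intrep}\begin{aligned}\frac{I_\nu(x)}{x^\nu}&=\frac{2^{-\nu}}{\sqrt\pi\,\Gamma(\nu+\frac12)}\int_{-1}^1\ee^{xt}(1-t^2)^{\nu-\frac12}\dd t,\\ \frac{K_\nu(x)}{x^\nu}&=\frac{2^{-\nu}\sqrt\pi}{\Gamma(\nu+\frac12)}\int_1^\infty\ee^{-xs}(s^2-1)^{\nu-\frac12}\dd s,\end{aligned}\end{equation}
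and
\begin{equation}\label{wr}I_\nu K_{\nu+1}+I_{\nu+1}K_\nu=\frac1x,\qquad(x^\nu K_\nu)'=-x^\nu K_{\nu-1},\qquad\lim_{x\to\infty}xI_\nu K_\nu=\frac12.\end{equation}
We also use the recurrences $K_{\nu+1}=K_{\nu-1}+2\nu K_\nu/x$ and $I_{\nu-1}=I_{\nu+1}+2\nu I_\nu/x$, and the inequality $K_{\nu-1}\leq K_\nu$ for $\nu\geq\frac12$.

Let $T$ and $S$ have densities proportional to the two integrands in (\ref{intrep}). Recall that $r=2\nu+1$, $\rho=I_{\nu+1}/I_\nu$ and $\ell=K_{\nu+1}/K_\nu$. Differentiating (\ref{intrep}) gives
\begin{equation}\label{mom}\E T=\rho,\qquad\E T^2=1-r\rho/x,\qquad\E S=\ell,\qquad\E S^2=1+r\ell/x.\end{equation}
Ratio inequalities of the following kind are well known (see, for example, \cite{segura}). We include a proof for completeness.

\begin{lemma}\label{ratios}Let $r\geq2$, $x>0$ and $q=1/\ell$. Then
\[\frac{x}{r+1+x}\leq\rho<q<1,\qquad x\ell\leq r-1+x,\qquad x(1-q)\leq\frac r2,\qquad(xq)'\leq\min(1,2q).\]
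\end{lemma}

\begin{proof}Clearly $\rho<1<\ell$. Since $T$ and $S$ have positive variance, (\ref{mom}) gives $\rho^2+r\rho/x<1<q^2+rq/x$, and so $\rho<q$. The lower bound for $\rho$ and the upper bound for $x\ell$ follow from the recurrences.

The quantity $r+1+xq-x=x(K_{\nu+2}/K_{\nu+1}-1)$ is the mean of the density proportional to $(w(w+2x))^{r/2}\ee^{-w}$ on $(0,\infty)$. By the ratio principle it decreases in $x$, and its limit as $x\to\infty$ is $\frac r2+1$. This gives $x(1-q)\leq r/2$ and $(xq)'\leq1$.

Similarly, $x\ell$ is the mean of the density proportional to $(w^2-x^2)^{r/2-1}\ee^{-w}$ on $(x,\infty)$, and so it increases in $x$. Since $xq=x^2/(x\ell)$, it follows that $(xq)'\leq2q$.
\end{proof}

\end{document}
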